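# Short proofs of abelianity and stability for positive Lagrangian branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapota and Solomon show that, if their web evolution always exists and terminates, then positive Lagrangian branes form an abelian category. Under a generation hypothesis they deduce a Bridgeland stability condition whose semistable objects are the special Lagrangian branes. We give short proofs of these theorems under the same hypotheses. For abelianity, one ambient Hamiltonian isotopy replaces two results whose proofs were deferred to forthcoming papers. For the stability theorem, we split off special Lagrangians one at a time, starting from the lowest phase, and need no estimates on destabilising quotients.

## 1. Results

Let $(X,\omega,J,\Omega)$ be a Calabi–Yau manifold of complex dimension $n$, with Kähler metric $g$ and derived immersed Fukaya category $\mathcal D$. Let $\tilde g$ be the conformal rescaling of $g$ for which every graded Lagrangian satisfies
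$$\Omega|_L=e^{i\theta}\mu,$$
where $\theta$ is the grading and $\mu$ is the $\tilde g$-volume form. Volumes and distances refer to $\tilde g$. Volumes and components of an immersion are those of its source. Put $Z(L)=\int_L\Omega$.

Call a graded Lagrangian *$c$-positive* if on each component either $c-\pi<\theta<c$ or $\theta\equiv c$. Let $\mathcal A_c\subset\mathcal D$ be the full subcategory of objects isomorphic to $c$-positive branes. Let $\mathcal S_c\subset\mathcal A_c$ consist of those isomorphic to *special* branes, with $\theta\equiv c$. The empty brane is allowed. Write $\mathcal A=\mathcal A_{\pi/2}$.

We use two hypotheses.

* **(W$_c$)** The initialization, continuation and termination conjectures [KS, Conjectures 1.1, 1.2, 1.4] hold for $e^{i(\pi/2-c)}\Omega$. Section 2.2 states the part we need.
* **(G)** The metric $\tilde g$ is complete, with bounded sectional curvature and injectivity radius bounded away from zero. This is automatic for compact $X$.

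**Theorem A.** *Assume* (W$_{\pi/2}$). *Then $\mathcal A$ is abelian. The kernel and cokernel of a morphism are the terminal branes $K$ and $K^*$ of its web. Every short exact sequence in $\mathcal A$ extends to a distinguished triangle.*

**Theorem B.** *Assume* (G). *Suppose that, for every $c$,* (W$_c$) *holds and $\mathcal A_c$ split-generates $\mathcal D$. Then $\mathcal D$ has a stability condition with heart $\mathcal A$ and central charge $iZ$. Its semistable objects of phase $c/\pi+1/2$ are exactly the nonzero objects of $\mathcal S_c$.*

**Theorem C.** *Assume* (G) *and* (W$_{\pi/2}$). *Then $Z$ has the Harder–Narasimhan property on $\mathcal A$. If $\mathcal A$ split-generates $\mathcal D$, then $\mathcal D$ has a stability condition with heart $\mathcal A$ and central charge $iZ$.*

### Previous work and what is new

These conclusions belong to the programme of Thomas–Yau [TY] and Joyce [J, Conjectures 3.2, 3.5]. The theorems are due to Kapota and Solomon. Theorem A is [KS, Theorem 1.7], Theorem B is [KS, Theorem 1.13], and Theorem C is [KS, Theorems 1.11, 1.12]. I know of no other proofs. The contribution here is to simplify theirs.

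**Theorem A.** The main step is to show that $K$ and $K^*$ lie in $\mathcal A$. In [KS] this uses a positivity lemma (Lemma 3.18), followed by transport of bounding cochains along an exact deformation of immersions (Proposition 2.28, Remark 2.29). Both proofs are deferred to forthcoming papers. Such deformations are delicate because they need not come from an isotopy of $X$; see [AJ, §13.4].

We show that a convex rounding of the corners already has $\operatorname{Re}\Omega\ge0$, and that an *ambient* Hamiltonian isotopy then makes it $\pi/2$-positive. Ordinary Hamiltonian invariance therefore suffices. The concluding algebra is that of [BBD, §1.2], as in [KS], and we include it.

**Theorem B.** The proof in [KS] first establishes Theorem C, using volume bounds for destabilising quotients, confinement to a compact set, finiteness of homology classes and Bridgeland's chain criterion. It then compares hearts through torsion pairs. Our proof uses none of these steps. Its only estimate is the lower bound for the volume of a closed minimal submanifold.

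**Theorem C** is included so that the result for a single phase is also covered. Here we keep the idea of [KS]. We apply it to the unsmoothed cycle, which removes the need for the deferred volume estimate for smoothings.

As in [KS], all three theorems are conditional. We do not reprove their separate verification of the conjectures for the two-torus.

## 2. Setting

### 2.1. Floer theory

We use the foundations assumed in [KS, §§2.4.1–2.4.3 and Remark 5.5]; see also [FOOO, AJ]. A brane is a closed graded immersed Lagrangian with a relative spin structure, a rank one local system and a bounding cochain of positive valuation. The Novikov parameter is $T$, and the shift $[1]$ adds $\pi$ to $\theta$. As in [KS], Floer data are assumed to exist for the configurations that occur. We need four properties.

* **(F1)** For transverse branes, $\operatorname{Hom}(L,L'[k])$ is the $k$-th cohomology of a complex generated by intersection points. The degree of a generator is $(\theta_L-\theta_{L'}+\sum_j\beta_j)/\pi$, where $\beta_j\in(0,\pi)$ are the characteristic angles.
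* **(F2)** A compactly supported Hamiltonian isotopy of $X$ carries a brane to an isomorphic brane.
* **(F3)** Cochains on a disjoint union $A\sqcup B$ are $2\times2$ block matrices, and the Floer operations compose like matrices. In particular, suppose the block from $A$ to $B$ vanishes. The Maurer–Cartan equation then says that the diagonal blocks are bounding cochains and that the remaining block $\alpha\in CF^1(B,A)$ is closed. The resulting brane $E$ fits into a triangle $A\to E\to B\xrightarrow{[\alpha]}A[1]$.
* **(F4)** $Z$ defines a homomorphism $K_0(\mathcal D)\to\mathbb C$. This is not needed for Theorem A.

We record two standard consequences. The first goes back to [TY]:
$$\min\theta_L>\max\theta_{L'}\quad\Longrightarrow\quad\operatorname{Hom}(L,L')=0. \tag{1}$$
Indeed, a small Hamiltonian isotopy makes the branes transverse and preserves the inequality. Every generator then has positive degree.

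The second is:
$$\mathcal A_c\text{ and }\mathcal S_c\text{ are closed under extensions.} \tag{2}$$
To see this, represent the extension class by a cocycle $\alpha$, and multiply it by a power of $T$ to make its valuation positive. This does not change the isomorphism class of the extension. By (F3), the extension is a brane on the disjoint union. In particular, both categories are closed under finite direct sums.

### 2.2. What the conjectures provide

Assume (W$_{\pi/2}$), and let $f:L_0\to L_1$ be a morphism of $\pi/2$-positive branes. The conjectures provide an evolution through branes isomorphic to $\operatorname{Cone}(f)$. We use only its final state, which we now describe from [KS, Definitions 3.10–3.17].

The final state has two piecewise smooth parts,
$$(R_0\cup D_0[-1])\sqcup S_0,\qquad (R_1\cup D_1)\sqcup S_1 .$$
The pieces are as follows.

* $R_i$ is a compact domain in a Hamiltonian perturbation of the components of $L_i$ with $|\theta|<\pi/2$. The perturbation may be taken arbitrarily $C^1$-small.
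* $D_i$ and $S_i$ are compact special Lagrangians of phase $\pi/2$, and $S_i$ is closed.
* Every component of $D_i$ has nonempty boundary, and $D_i$ is glued to $R_i$ along $\partial D_i=\partial R_i$.

Rounding the corners gives graded Lagrangians $K$ and $K^*$. The hypothesis says:

> **(T)** $K[1]\sqcup K^*$ carries a brane isomorphic to $\operatorname{Cone}(f)$. If $\beta$ is the block of its bounding cochain from $K[1]$ to $K^*$, then $T^{-s}\beta$ has positive valuation for all $s\ge0$.

The second sentence is the condition that the stationary evolution meets no further obstruction wall.

We follow two conventions of [KS]. First, the rounding is an auxiliary choice, which may be specified and made arbitrarily small, as in their Lemma 3.18. Second, the terminal brane is in *general position*: its self-intersections are transverse double points, except for those among components of $S_0\sqcup S_1$. This is the setting in which their stationary evolution is defined, and it opens their proof of Proposition 1.6.

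We specify the rounding as follows. Let $\Gamma$ be a corner between $R=R_i$ and $D=D_i$. Take an immersed chart
$$\Psi:\Gamma\times(-\delta,\delta)^2\to X,\qquad \Psi^*\omega=\pm dx\wedge dy,$$
in which $R=\{x\le0,\ y=0\}$ and $D=\{x=0,\ y\ge0\}$. Replace the corner by $\Gamma\times\gamma$. Here $\gamma$ is a convex arc from $(-\varepsilon,0)$ to $(0,\varepsilon)$ that joins the two half-axes smoothly, with tangent turning monotonically from $\partial_x$ to $\partial_y$.

Such a chart exists. The two pieces have different phases modulo $\pi$, so $TR\cap TD=T\Gamma$. A collar coordinate $x$ on the Lagrangian containing $R$ therefore extends to a function vanishing on $D$, defined on a tubular neighbourhood of $\Gamma$. Its Hamiltonian field is tangent to $D$ and nowhere tangent to $\Gamma$. Let $y$ be the time of its flow, with the sign chosen to point into $D$.

## 3. The terminal branes are positive

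**Lemma 1.** *For small $\varepsilon$, we have $|\theta|\le\pi/2$ on $K$ and on $K^*$. Every component outside $S_0\sqcup S_1$ contains a point where $|\theta|<\pi/2$.*

*Proof.* Choose a volume form $\nu$ on $\Gamma$ such that $\nu\wedge dx$ orients $R$. Modulo multiples of $dx\wedge dy$, write
$$\Psi^*\operatorname{Re}\Omega=\nu\wedge(a\,dx+b\,dy).$$
Since $\operatorname{Re}\Omega>0$ on $R$, we have $a\ge a_0>0$ near the corner. Since $\operatorname{Re}\Omega=0$ on $D$, we have $|b|\le C|x|$ there for $y\ge0$.

By convexity, the endpoint $(0,\varepsilon)$ lies on or to the left of each tangent line of $\gamma=(x(t),y(t))$. That is,
$$|x|\,\dot y\le(\varepsilon-y)\,\dot x\le\varepsilon\dot x .$$
On the rounded collar, $\operatorname{Re}\Omega$ is $\nu\wedge dt$ times
$$a\dot x+b\dot y\ge(a_0-C\varepsilon)\,\dot x\ge0 .$$
Hence $\cos\theta\ge0$ everywhere. Each component outside $S_0\sqcup S_1$ contains a point of some $R_i$, where $|\theta|<\pi/2$. By connectedness, $|\theta|\le\pi/2$ on that component. ∎

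The next proof uses a device familiar from Hopf's barrier and from Carleman weights [FI]: move the critical points of a function out of the way, then exponentiate. The additional step is to put a minimum of value zero at each troublesome double point. This lets the function extend to $X$.

**Lemma 2.** *Let $\iota:N\sqcup S\to X$ be a closed graded Lagrangian immersion with $|\theta|\le\pi/2$. Suppose that:*

* *$\theta\equiv\pi/2$ on $S$;*
* *the set $O=\{|\theta|<\pi/2\}$ meets every component of $N$;*
* *every self-intersection involving $N$ is a transverse double point.*

*Then an arbitrarily small compactly supported Hamiltonian isotopy of $X$ preserves $S$ and makes $|\theta|<\pi/2$ on $N$.*

*Proof.* Put $\Sigma_\pm=\{p\in N:\theta(p)=\pm\pi/2\}$, $\Sigma=\Sigma_+\sqcup\Sigma_-$ and $V=\Sigma\sqcup S$. These sets are compact. Let $P$ be the finite set of points of $\Sigma$ that share their image with another point of $V$. If $n=1$, then $P$ is empty, because lines of phase $\pm\pi/2$ are never transverse.

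*Step 1: a function on the source.* Let $\Delta=\operatorname{div}_\mu\nabla$, where $\nabla$ is the $g$-gradient. Choose a Morse function $u$ on $N$ with a local minimum of value $0$ at each point of $P$.

After composing $u$ with a diffeomorphism fixed near $P$, we may assume that all its other critical points lie in $O$. For $n\ge2$ this holds because removing $P$ disconnects no component, so compactly supported diffeomorphisms of $N\setminus P$ can move any finite set into $O$. For $n=1$, squeeze the critical points of each circle into an arc of $O$.

On $\Sigma$, the gradient $\nabla u$ now vanishes only at $P$, where $\Delta u>0$. So for large $\lambda$, the function $w=e^{\lambda u}-1$ satisfies
$$w|_P=0,\qquad \Delta w=\lambda e^{\lambda u}\bigl(\lambda|\nabla u|^2+\Delta u\bigr)>0\quad\text{on }\Sigma .$$
Choose a smooth function $h$ on $N\sqcup S$ equal to $\mp w$ near $\Sigma_\pm$ and to $0$ on $S$.

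*Step 2: extension to $X$.* We claim that some $H\in C_c^\infty(X)$ satisfies $H\circ\iota=h$ near $V$. By a partition of unity, the claim is local in $X$.

Off $\iota(\Sigma)$, take $H=0$. At a point of $\iota(\Sigma)$ with one preimage in $V$, extend $h$ from that branch. At a point with two preimages in $V$, choose coordinates $(\xi,\eta)$ in which the branches are $\{\eta=0\}$ and $\{\xi=0\}$. The restrictions $h_1,h_2$ of $h$ to the branches both vanish at the origin. Hence $H=h_1(\xi)+h_2(\eta)$ works.

*Step 3: the flow.* Let $\varphi_t$ be the flow of the Hamiltonian field $J\nabla H$. Near $V$, this field is $J\nabla h+v$ along the immersion, with $v$ tangent. In particular it is tangent to $S$, so the flow preserves $S$.

Since $\Omega$ is closed and of type $(n,0)$, near $V$ we have
$$\tfrac{d}{dt}\big|_{t=0}(\varphi_t\iota)^*\Omega=d\bigl(v\lrcorner\, e^{i\theta}\mu\bigr)+i\,d\bigl(\nabla h\lrcorner\, e^{i\theta}\mu\bigr).$$
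Dividing by $e^{i\theta}\mu$ and taking imaginary parts gives $\dot\theta=d\theta(v)+\Delta h$. Points of $\Sigma$ are extrema of $\theta$, so $\dot\theta=\mp\Delta w$ on $\Sigma_\pm$.

Thus, for a short time, $|\theta|$ strictly decreases on a fixed open neighbourhood of $\Sigma$. On the compact remainder of $N$, the strict inequality $|\theta|<\pi/2$ persists. ∎

**Remark.** One may read [KS] as allowing a further small exact perturbation of the rounding in order to reach general position, as for the overlapping segments in their §6. This only makes the argument easier. Carry out Step 1 with $P=\emptyset$, and take the perturbation with velocity $J\nabla h$. By Step 3 it makes $|\theta|<\pi/2$ on $N$. This open condition survives a further generic perturbation of $N$, so the terminal brane can be taken $\pi/2$-positive on each part from the outset.

## 4. Proof of Theorem A

A nonzero block $\beta$ has finite valuation, so (T) forces $\beta=0$. By (F3), $K$ and $K^*$ are branes and there is a triangle
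$$K[1]\to C\to K^*\to K[2],\qquad C=\operatorname{Cone}(f). \tag{3}$$
By Lemmas 1 and 2, each of $K$ and $K^*$ is Hamiltonian isotopic to a $\pi/2$-positive brane. Hence $K,K^*\in\mathcal A$ by (F2).

By (1) and compactness of branes,
$$\operatorname{Hom}(A,B[k])=0\qquad\text{for }A,B\in\mathcal A,\ k<0. \tag{4}$$
For $A\in\mathcal A$, (3) and (4) give
$$\operatorname{Hom}(A,C[-1])=\operatorname{Hom}(A,K),\qquad \operatorname{Hom}(C,A)=\operatorname{Hom}(K^*,A).$$
The triangle $L_0\to L_1\to C$ therefore gives exact sequences
$$0\to\operatorname{Hom}(A,K)\to\operatorname{Hom}(A,L_0)\to\operatorname{Hom}(A,L_1),$$
$$0\to\operatorname{Hom}(K^*,A)\to\operatorname{Hom}(L_1,A)\to\operatorname{Hom}(L_0,A).$$
So $K=\ker f$ and $K^*=\operatorname{coker}f$.

If $f$ is a monomorphism, then $K=0$, so $L_0\to L_1\to K^*$ is part of a distinguished triangle. This proves the assertion about short exact sequences. Applying $\operatorname{Hom}(A,-)$ to this triangle and using (4) shows that $f$ is the kernel of its cokernel. Dually, every epimorphism is the cokernel of its kernel. The additive category $\mathcal A$ is therefore abelian. ∎

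Rotating $\Omega$ gives the same statements for $\mathcal A_c$ under (W$_c$).

## 5. Proof of Theorem B

Write $\mathcal U*\mathcal V$ for the class of objects $E$ admitting a triangle $U\to E\to V\to U[1]$ with $U\in\mathcal U$ and $V\in\mathcal V$. This operation is associative by the octahedral axiom.

### 5.1. Sorting by shift

The following fact is standard. We give a direct proof.

**Lemma 3.** *Assume* (W$_c$). *Each class*
$$\mathcal T_{b,a}=\mathcal A_c[b]*\mathcal A_c[b-1]*\cdots*\mathcal A_c[a]$$
*is closed under direct summands. If $\mathcal A_c$ split-generates $\mathcal D$, then every object lies in some $\mathcal T_{b,a}$.*

*Proof.* Take $c=\pi/2$, and set $\mathcal T_{b,a}=\{0\}$ for $b<a$. We prove the first assertion by induction on the number of factors, shifting so that $b=0$.

Consider a triangle $A\xrightarrow{u}E_1\oplus E_2\to F$ with $A\in\mathcal A$ and $F\in\mathcal T_{-1,a}$. By (4), composition with $u$ is a bijection $\operatorname{End}(A)\to\operatorname{Hom}(A,E_1\oplus E_2)$. If $p$ is the projector onto $E_1$, then $pu=ue$ for a unique $e$, and uniqueness gives $e^2=e$.

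Since $\mathcal A$ is abelian, $e$ splits. Thus $u=u_1\oplus u_2$, with $u_i:A_i\to E_i$ and $A_i\in\mathcal A$. The cones of the $u_i$ are summands of $F$, so they lie in $\mathcal T_{-1,a}$ by induction. Hence $E_i\in\mathcal T_{0,a}$.

For the second assertion, note that
$$\mathcal A[i]*\mathcal A[j]\subset\mathcal A[j]*\mathcal A[i]\qquad(i<j).$$
For $j=i+1$ this is (3), since the objects of $\mathcal A*\mathcal A[1]$ are the cones of morphisms in $\mathcal A$. For $j\ge i+2$ the extension splits by (4).

We can therefore sort any finite $*$-product of shifts of $\mathcal A$ into decreasing order, and merge equal shifts by (2). So the union of the $\mathcal T_{b,a}$ is closed under shifts, extensions and summands. By split-generation it is $\mathcal D$. ∎

### 5.2. Cutting at a phase

Assume the hypotheses of Theorem B. Let $\mathcal D_{>c}$ and $\mathcal D_{\le c}$ be the extension closures of the branes with $\theta>c$ and $\theta\le c$, respectively. They have four properties.

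* **(a)** $\operatorname{Hom}(\mathcal D_{>c},\mathcal D_{\le c})=0$.
* **(b)** Every object of $\mathcal D_{>c}$ lies in $\mathcal D_{>c'}$ for some $c'>c$.
* **(c)** $\mathcal D=\mathcal D_{>c}*\mathcal D_{\le c}$.
* **(d)** $\mathcal A_c=\mathcal D_{>c-\pi}\cap\mathcal D_{\le c}$.

Property (a) follows from (1), and (b) from compactness of branes. Property (c) follows from Lemma 3, because $\mathcal T_{b,1}\subset\mathcal D_{>c}$ and $\mathcal T_{0,a}\subset\mathcal D_{\le c}$.

In (d), the inclusion $\subset$ is clear. Conversely, let $E$ lie in the intersection, and write $E\in\mathcal T_{b,1}*\mathcal T_{0,a}$. The first map of this triangle vanishes by (a). So $E$ is a summand of an object of $\mathcal T_{0,a}$, and hence lies in $\mathcal T_{0,a}=\mathcal A_c*\mathcal T_{-1,a}$. The second map of this new triangle vanishes by (a) at $c-\pi$. So $E$ is a summand of an object of $\mathcal A_c$, and lies in $\mathcal A_c$.

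We also need the classical volume bound. Special Lagrangians are calibrated, and hence minimal, for $\tilde g$ [HL]. Under (G), the monotonicity formula (see [CM]) provides $r_0,v_0>0$ with the following property.

> **(M)** A compact immersed minimal $n$-submanifold through a point $x$, with no boundary in $B(x,r_0)$, has volume at least $v_0$ in that ball.

In particular, $|Z(F)|\ge v_0$ for every nonzero special brane $F$.

### 5.3. Splitting off the lowest phase

For abstract filtrations associated with chains of torsion classes, see [Tr]. For induction on mass in other settings, see [HKKP]. Here the factors turn out to be special Lagrangians, and their volumes make the filtration finite.

**Proposition 4.** *Every nonzero $E\in\mathcal A$ lies in $\mathcal S_{c_k}*\cdots*\mathcal S_{c_1}$ for some $\pi/2\ge c_k>\dots>c_1>-\pi/2$.*

*Proof.* Define the additive function $m_t=-\operatorname{Im}(e^{-it}Z)$. On a brane,
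$$m_t(L)=\int_L\sin(t-\theta)\,\mu .$$
Thus $m_t\ge0$ on $\mathcal A_t$, with equality only on $\mathcal S_t$. Also $m_{t+\pi}=-m_t$.

Let $c_1=\sup\{s:E\in\mathcal D_{>s}\}$. By (a), $c_1\le\pi/2$. By (b), $c_1>-\pi/2$ and $E\notin\mathcal D_{>c_1}$. By (c), there is a triangle
$$E_1\to E\to F_1,\qquad E_1\in\mathcal D_{>c_1},\quad 0\ne F_1\in\mathcal D_{\le c_1}.$$

*The factor $F_1$ is special.* For every $s<c_1$ we have $F_1\in E*E_1[1]\subset\mathcal D_{>s}$. By (d), $F_1\in\mathcal A_t$ for all $t\in[c_1,c_1+\pi)$. Therefore
$$0\le m_{c_1}(F_1)=-\lim_{t\uparrow c_1+\pi}m_t(F_1)\le0,$$
and so $F_1\in\mathcal S_{c_1}$.

*The construction repeats.* We have $E_1\in F_1[-1]*E\subset\mathcal D_{\le\pi/2}$, so $E_1\in\mathcal A$ by (d). As long as $E_{j-1}\neq0$, we obtain a triangle
$$E_j\to E_{j-1}\to F_j,\qquad E_j\in\mathcal D_{>c_j}\cap\mathcal D_{\le\pi/2},\quad 0\ne F_j\in\mathcal S_{c_j}.$$
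By (b), $c_1<c_2<\dots\le\pi/2$.

*It stops.* Fix $t$ with $\pi/2<t<c_1+\pi$. By (d), every $E_j$ lies in $\mathcal A_t$. The angles $t-c_j$ lie in the compact interval $[t-\pi/2,\,t-c_1]\subset(0,\pi)$, on which $\sin$ is at least some $\delta>0$. Hence
$$m_t(E)=m_t(E_k)+\sum_{j=1}^k|Z(F_j)|\sin(t-c_j)\ge k\,v_0\,\delta .$$
This bounds $k$, so some $E_k$ is zero. ∎

Now put $\mathcal P(\phi)=\mathcal S_{\pi\phi-\pi/2}$. These are full additive subcategories, and they satisfy the four axioms of [Br, Definition 1.1].

1. A nonzero special brane $F\in\mathcal P(\phi)$ has $iZ(F)=\operatorname{Vol}(F)\,e^{i\pi\phi}$.
2. $\mathcal P(\phi+1)=\mathcal P(\phi)[1]$.
3. $\operatorname{Hom}(\mathcal P(\phi),\mathcal P(\phi'))=0$ for $\phi>\phi'$, by (1).
4. Every object is a finite iterated extension of objects of the $\mathcal P(\phi)$ with strictly decreasing phases. To obtain one, apply Proposition 4 to each factor given by Lemma 3.

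The heart is the extension closure of the $\mathcal P(\phi)$ with $0<\phi\le1$. It equals $\mathcal A$ by Proposition 4 and (2). This proves Theorem B. ∎

A stability condition is determined by its heart and central charge [Br, Proposition 5.3]. So this is the same stability condition as in [KS].

## 6. Proof of Theorem C

Every nonzero $L\in\mathcal A$ has $Z(L)\ne0$ and phase $\arg Z(L)\in(-\pi/2,\pi/2]$. By Theorem A and (F4), $Z$ is additive on short exact sequences. The next lemma streamlines [KS, §5.2], where the use of finiteness of homology classes is credited to [Li].

**Lemma 5.** *For $L\in\mathcal A$ and $B\ge0$, the quotients $Q$ of $L$ with $\operatorname{Im}Z(Q)\le B$ have only finitely many central charges.*

*Proof.* Fix a $\pi/2$-positive brane representing $L$, a compact neighbourhood $U$ of its image, and a number $B'>\operatorname{Vol}(L)$. Apply §2.2 to the inclusion $\ker(L\to Q)\to L$, so that $Q\cong K^*$. Take the perturbation and rounding so small that $\operatorname{Vol}(R_1)\le B'$ and that $U$ contains $R_1$ and the rounded collars.

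Put $Y=D_1\sqcup S_1$. The integral cycle $R_1+Y$ is homologous to $K^*$, so
$$\operatorname{Vol}(Y)=\operatorname{Im}Z(Q)-\int_{R_1}\operatorname{Im}\Omega\le B+B'.$$

Every connected component of the image of $Y$ meets $U$. Otherwise it would consist of components of $S_1$ that are disjoint from $L$ and from the rest of $K^*$. By (F3), they would carry a direct summand $Q'\in\mathcal A$ of $Q$, which is nonzero because $Z(Q')\ne0$. But $\operatorname{Hom}(L,Q')=0$ by (F1), which is impossible for a nonzero quotient of $L$.

Suppose $Y$ has a point at distance at least $2kr_0$ from $U$. By connectedness it has points at distances $2r_0,4r_0,\dots,2kr_0$. The $r_0$-balls about these points are disjoint and miss $\partial Y\subset U$. So (M) gives $kv_0\le B+B'$.

By completeness, all the cycles $R_1+Y$ therefore lie in one compact smooth domain $W\subset X$. Their volumes are at most $B+2B'$. Integrating closed forms that represent a basis of $H^n(W;\mathbb R)$ shows that their classes lie in a bounded, hence finite, subset of the lattice $H_n(W;\mathbb Z)/\text{torsion}$. The class determines $Z(Q)$. ∎

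Let $0\ne L\in\mathcal A$, and let $M\subset L$ be a nonzero subobject whose phase is at least that of $L$. Since $0\le\operatorname{Re}Z(M)\le\operatorname{Re}Z(L)$, we have
$$\operatorname{Im}Z(M)\ge\min\{0,\operatorname{Im}Z(L)\}.$$
Hence $\operatorname{Im}Z(L/M)\le|Z(L)|$. By Lemma 5, such subobjects have only finitely many central charges.

Choose one of them, $M_1$, with maximal phase and, subject to that, maximal $|Z|$. It is semistable. Every nonzero subobject of $L/M_1$ has smaller phase than $M_1$, since otherwise its preimage in $L$ would contradict the choice.

Repeat with $L/M_1$, and so on. This gives a chain $M_1\subsetneq M_2\subsetneq\cdots$ in $L$ with semistable factors of strictly decreasing phase. If $M_j\ne L$, then $L/M_j$ has smaller phase than every factor of $M_j$. So every $M_j$ has phase at least that of $L$. The charges $Z(M_j)$ are distinct and lie in a finite set, so the chain reaches $L$. This is a Harder–Narasimhan filtration.

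Finally, suppose that $\mathcal A$ split-generates $\mathcal D$. A full additive subcategory with the vanishing (4) and the filtrations of Lemma 3 is the heart of a bounded t-structure [Br, Lemma 3.2]. A stability function with the Harder–Narasimhan property on such a heart determines a stability condition [Br, Proposition 5.3]. Apply this to $iZ$. ∎

## References

* [AJ] M. Akaho and D. Joyce, *Immersed Lagrangian Floer theory*, J. Differential Geom. 86 (2010), 381–500.
* [BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
* [Br] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007), 317–345.
* [CM] T. Colding and W. Minicozzi, *A Course in Minimal Surfaces*, AMS, 2011.
* [FI] A. Fursikov and O. Imanuvilov, *Controllability of Evolution Equations*, Seoul National University, 1996.
* [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/IP, 2009.
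* [HKKP] F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, *Towards categorical Kähler geometry*, arXiv:2609.00978.
* [HL] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.
* [J] D. Joyce, *Conjectures on Bridgeland stability for Fukaya categories of Calabi–Yau manifolds, special Lagrangians, and Lagrangian mean curvature flow*, EMS Surv. Math. Sci. 2 (2015), 1–62.
* [KS] A. Kapota and J. Solomon, *Toward the abelian category of positive Lagrangians*, arXiv:2611.17282.
* [Li] Y. Li, *Thomas–Yau conjecture and holomorphic curves*, arXiv:2203.01467.
* [Tr] H. Treffinger, *An algebraic approach to Harder–Narasimhan filtrations*, arXiv:1810.06322.
* [TY] R. Thomas and S.-T. Yau, *Special Lagrangians, stable bundles and mean curvature flow*, Comm. Anal. Geom. 10 (2002), 1075–1113.
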